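\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\infix}{\sqsubseteq}
\newcommand{\ninfix}{\not\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}[1]{\mathcal{I}_{#1}}
\newcommand{\Dom}[1]{\mathcal{D}_{#1}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\replace}{\mathsf{replace}}

\title{Decidability of word equations with forbidden infixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existential theory of finite words with concatenation, regular predicates, and the (contiguous) infix ordering. Without the ordering, this is the theory of word equations with regular constraints, which is decidable by work of Makanin and Schulz.

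The ordering makes it possible to say that one unknown word occurs nowhere in another. This constraint, the negated \texttt{contains} of string solvers, hides a universal quantifier. Its decidability has been known only under restrictions on the equations or on the ranges of the variables.

We show that the whole theory is decidable, in elementary time. We prove that every satisfiable formula has a solution with a string attractor of computably bounded size, and that satisfiability over such words is decidable even for the full first-order logic of their infixes. It follows that word equations remain decidable with a primitivity predicate and with replacement of the first occurrence of a variable word.
\end{abstract}

\section{Introduction}

\subsection*{The infix ordering}
A word $u$ is an \emph{infix} of a word $v$, written $u\infix v$, if $u$ occurs in $v$ as a contiguous piece. Testing this relation is among the most common operations of programs on strings. Solvers that verify such programs must handle both outcomes of the test, together with the equations and regular constraints that the rest of the program generates.

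The logic of this ordering has been studied alongside that of the \emph{subword} ordering, where the piece may be scattered~\cite{Kuske06}. For subwords, existential formulas with constants are already very strong. Halfon, Schnoebelen, and Zetzsche showed that they define concatenation and that their truth is undecidable~\cite{HSZ17}. Baumann, Ganardi, Thinniyam, and Zetzsche showed that over three or more letters they define all recursively enumerable relations~\cite{BGTZ23}.

\subsection*{Word equations}
Makanin proved that solvability of word equations is decidable~\cite{Makanin77}, and Schulz added regular constraints~\cite{Schulz90}. Both problems are in $\mathsf{PSPACE}$~\cite{Plandowski04,DGH05,Jez16}. Disequalities and the prefix and suffix relations, negated or not, can be rewritten as equations. Several other extensions are undecidable. These include replacement of all occurrences of a word~\cite{LB16}, letter counting~\cite{DGHMN18}, and, according to a recent preprint, equality of lengths~\cite{Len26}.

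\subsection*{Negated containment}
The constraint $x\infix y$ is just the equation $y=pxs$ with fresh variables $p,s$. Its negation $x\ninfix y$ quantifies over all positions of $y$, and the forbidden word $x$ is itself unknown. This goes beyond word equations. For example, the formula
\begin{equation}\label{eq:primitive}
\exists u\colon \bigvee_{a,b\in A} xx=aub ~\wedge~ x\ninfix u
\end{equation}
says that $x$ is primitive, which word equations cannot express~\cite{KMP00}. It is also close to undecidable territory, since sentences of the form $\exists\bar x\,\forall\bar p\colon s\ne t$ express non-inclusion of pattern languages~\cite{JSSY95,FR10,DGHMN18}.

Negated containment has been solved when the variables range over flat regular languages~\cite{Abdulla21,CHHHL25}. The closest earlier result is due to Havlena, He\v{c}ko, Hol\'ik, and Leng\'al~\cite{HHHL25}. They showed that a negated containment between two concatenations of regularly constrained variables is decidable, and deduced that it can be combined with \emph{chain-free} equations, a class defined by an acyclicity condition. To our knowledge, decidability has remained open for arbitrary word equations.

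\subsection*{Contribution}
We show that arbitrary Boolean combinations of word equations, regular constraints, and containments have a decidable satisfiability problem. There is no restriction on the equations, on the languages, or on the number of negated containments. Thus the contiguous and the scattered orderings lie on opposite sides of the decidability border.

The proof yields a second result. The first-order logic of the infixes of a single word, known as $\mathsf{FC}$, has an undecidable satisfiability problem~\cite{FP21}. We show that the problem becomes decidable once we bound the size of a \emph{string attractor} of the word, a standard measure of repetitiveness~\cite{KP18}.

\subsection*{Key ingredients}
Parts of our proof resemble the way in which \cite{BGTZ23} controls embeddings. There, both words are equipped with a separator letter, and counting forces an embedding to match separators with separators. The embedding then splits into embeddings of blocks, and blocks of a simple shape are pinned down by their letter counts. This is how that paper expresses local conditions, such as the absence of a fixed infix. In our proof, separators serve to preserve and to check the absence of an unknown infix.

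In Steps~I--IV, we turn any solution into a repetitive one. A lemma of Plandowski and Rytter~\cite{PR98} shows that a solution is a repetitive arrangement of a few words, which themselves may be complicated. We overwrite the middle of each complicated word by a separator. Since no spare letter is available, the separator is a very long power; long powers play a similar role in~\cite{HHHL25}. Any new occurrence of a forbidden word must match separators with separators, so it can be traced back to an old occurrence.

In Steps~V--VIII, we decide whether a repetitive solution exists. Here the separators are the descents of a word over an ordered alphabet. The blocks between descents are sorted, and hence determined by their letter counts. Naming the blocks and repeating gives an encoding of words in which concatenation can be checked by a finite automaton with linear arithmetic. Such automata can be complemented, which disposes of the universal quantifier.

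The encoding is a variant of locally consistent parsing and of recompression~\cite{MSU97,Jez16,I17}. Attractors were used to bound the number of blocks in such parsings in~\cite{CEKNP20}. Letting an automaton read the description of a structure along with its elements is the method of uniformly automatic classes~\cite{AGR17}, which has been applied to Sturmian words in~\cite{HMOSSS24}.

\section{Main results}

Throughout, $A$ is a finite alphabet, which may be part of the input. Regular languages are given by nondeterministic finite automata.

\subsection*{Existential sentences}
A \emph{term} is a concatenation of variables and letters. An \emph{atom} has the form $s=t$, $s\infix t$, or $t\in K$, where $s,t$ are terms and $K$ is a regular language. An \emph{existential sentence} has the form $\exists x_1\cdots\exists x_k\,\varphi$, where $\varphi$ is a Boolean combination of atoms. Variables range over $A^*$.

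\begin{thm}\label{thm:main}
Truth of existential sentences over $A^*$ with concatenation, the infix ordering, and regular predicates is decidable in elementary time.
\end{thm}

\noindent We deduce Theorem~\ref{thm:main} in Section~\ref{sec:consequences} from the next two theorems.

\subsection*{Repetitive solutions}
A \emph{system} consists of \emph{equations} $x=yz$, \emph{regular constraints} $x\in K$, and \emph{exclusions} $x\ninfix y$, where $x,y,z$ are variables. We call $x$ the \emph{needle} of the exclusion $x\ninfix y$. A system has \emph{size at most $n$} if it has at most $n$ variables, at most $n$ equations, and at most $n$ exclusions. It has \emph{index at most $q$} if a single morphism into a monoid with at most $q$ elements recognizes all its regular languages.

An \emph{attractor} of a word $w$ is a set of positions such that every nonempty infix of $w$ has an occurrence containing one of them~\cite{KP18}. For an assignment $\sigma$ of words to the variables, let $\widehat\sigma$ be the concatenation of all its values, in some fixed order.

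\begin{thm}\label{thm:small}
There is a computable function $\kappa(n,q)\le(2nq)^{2^{O(n)}}$ such that every satisfiable system of size at most $n$ and index at most $q$ has a solution $\sigma$ for which $\widehat\sigma$ has an attractor of size at most $\kappa(n,q)$.
\end{thm}

\noindent This is proved in Section~\ref{sec:small}.

\subsection*{First-order logic on repetitive words}
For $w\in A^*$, let $\Inf{w}$ be the structure whose elements are the infixes of $w$. It has the ternary relation $x=yz$, a unary predicate for each regular language, and a constant for $w$. Up to syntax, first-order logic over these structures is the logic $\mathsf{FC}$ with regular constraints~\cite{FP21}.

\begin{thm}\label{thm:fo}
Given a first-order sentence $\varphi$ and $k\in\N$, it is decidable whether some word $w$ with an attractor of size at most $k$ satisfies $\Inf{w}\models\varphi$. For a bounded number of quantifier alternations, the running time is elementary.
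\end{thm}

\noindent This is proved in Section~\ref{sec:fo}.

\subsection*{Other string operations}
Let $\replace(y,x,z)$ be the word obtained from $y$ by replacing the leftmost occurrence of $x$ with $z$, or $y$ itself if $x\ninfix y$. All three arguments may be arbitrary terms.

\begin{cor}\label{cor:operations}
Theorem~\ref{thm:main} remains true if we add the function $\replace$, the primitivity predicate, and the prefix, suffix, and lexicographic orderings.
\end{cor}

\begin{cor}\label{cor:linear}
Theorem~\ref{thm:main} remains true if we add atoms of the form
\[ \forall p_1\cdots\forall p_r\colon~ s\ne t_0\,p_1\,t_1\cdots p_r\,t_r, \]
where $p_1,\ldots,p_r$ are distinct variables that do not occur in the terms $s,t_0,\ldots,t_r$.
\end{cor}

\noindent Distinctness cannot be dropped. If the $p_i$ may repeat, then one such atom expresses non-inclusion of erasing pattern languages, which is undecidable for every $A$ with $|A|\ge2$~\cite{FR10}.

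\section{Finding repetitive solutions}\label{sec:small}

In this section, we prove Theorem~\ref{thm:small}. Fix $n,q\ge1$ and a morphism $\mu\colon A^*\to M$ into a monoid with at most $q$ elements.

\subsection*{Notation}
We write $|w|$ for the length of $w$ and $w[i]$ for its $i$-th letter. A number $d\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+d]$ whenever both sides are defined. In particular, every word of length at most $d$ has period $d$. The \emph{conjugates} of $w$ are the words $vu$ with $w=uv$.

\subsection*{Basic facts}
By the theorem of Fine and Wilf~\cite{FW65}, a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$. We also use the following observation. If two intervals of positions in a word both have period $d$ and share at least $d$ positions, then their union has period $d$. Indeed, any two positions of the union at distance $d$ lie in a common interval.

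\subsection*{Overview}
Step~I writes a solution as $\theta\circ\tau$, where $\tau$ solves the equations over a small auxiliary alphabet and $\theta$ is a morphism. We may then change $\theta$ freely without violating the equations. Step~II finds a repetitive substitute for each value of $\theta$, and Step~III shows that the substitutes respect the exclusions. Both steps assume that all needles are long. Step~IV removes this assumption.

\subsection*{Step I: Skeletons}
Let $\tau$ assign words to the variables. A word $u$ \emph{crosses} the equation $x=yz$ if $u=u'u''$ for a nonempty suffix $u'$ of $\tau(y)$ and a nonempty prefix $u''$ of $\tau(z)$. The next lemma is a version of the observation of Plandowski and Rytter~\cite{PR98} on minimal solutions.

\begin{lem}\label{lem:skeleton}
Let $\sigma$ solve a system of size at most $n$. Then $\sigma=\theta\circ\tau$ for an alphabet $Z$ with $|Z|\le3n$, a morphism $\theta\colon Z^*\to A^*$, and a solution $\tau$ of the equations over $Z$ such that
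\begin{enumerate}
\item every letter of $Z$ occurs in some value of $\tau$, and
\item every infix of length at least $2$ of a value of $\tau$ crosses some equation.
\end{enumerate}
\end{lem}

\begin{proof}
Among all factorizations $\sigma=\theta\circ\tau$ where $\tau$ solves the equations over some finite alphabet $Z$, choose one with $|\widehat\tau|$ minimal, and discard unused letters. Suppose that an infix $u$ with $|u|\ge2$ of some value crosses no equation. We define a compression $\gamma$ on words.

If $u$ is not a power of a letter, then two occurrences of $u$ never start at adjacent positions. In this case, $\gamma$ replaces the first two letters of every occurrence of $u$ by one fresh letter. If $u=c^e$ for a letter $c$, then $\gamma$ replaces every maximal run $c^j$ with $j\ge e$ by a fresh letter that depends on $j$.

Consider an equation $x=yz$. Every occurrence of $u$ in $\tau(x)$ lies within $\tau(y)$ or within $\tau(z)$. If $u=c^e$, then the same holds for every run $c^j$ with $j\ge e$, because a run extending into both parts would contain a crossing occurrence of $u$. Hence $\gamma(\tau(x))=\gamma(\tau(y))\gamma(\tau(z))$ in both cases. Extend $\theta$ by sending each fresh letter to the image of the word it replaces. Then $\sigma=\theta\circ(\gamma\circ\tau)$, contradicting minimality. This proves~(2).

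Finally, each letter of $Z$ is either an entire value of $\tau$ or part of an infix of length $2$. There are at most $n$ letters of the first kind. By~(2), there are at most $n$ infixes of length $2$. Thus $|Z|\le3n$.
\end{proof}

\begin{lem}\label{lem:attractor}
Let $\tau$ and $Z$ be as in Lemma~\ref{lem:skeleton}. Let $\theta'\colon Z^*\to A^*$ be a morphism such that $\theta'(c)$ has an attractor of size at most $s$ for each $c\in Z$, and let $\sigma'=\theta'\circ\tau$. Then $\widehat{\sigma'}$ has an attractor of size at most $2n+3ns$.
\end{lem}

\begin{proof}
In $\widehat{\sigma'}$, mark the first position of each nonempty value. For each equation $x=yz$ with $\sigma'(y)\ne\eps$, mark the position of $\sigma'(x)$ at which its prefix $\sigma'(y)$ ends. For each $c\in Z$, mark an attractor in one occurrence of $\theta'(c)$.

An occurrence of a nonempty word $v$ that is not inside a single value contains a mark of the first kind. Otherwise, take a shortest infix $u$ of a value of $\tau$ with $v\infix\theta'(u)$. If $|u|=1$, then some occurrence of $v$ contains a mark of the third kind. If $|u|\ge2$, then $v$ begins in the image of the first letter of $u$ and ends in the image of the last. As $u$ crosses an equation, some occurrence of $v$ contains a mark of the second kind.
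\end{proof}

\subsection*{Step II: Replacing one word}
Put
\[ D=11nq^2,\qquad C=(n+1)D,\qquad B=4C. \]
A word is \emph{simple} if it is a concatenation of at most $B$ pieces, each of which has a period of at most $B$. A simple word has an attractor of size at most $B^2$: mark the first $B$ positions of each piece, or all of them if the piece is shorter. Our aim is to make all values of $\theta$ simple.

\begin{exa}
Suppose that the needle $a^{j}b$ must not occur in $a^{j}w$, where $j$ is much larger than $B$. A substitute for $w$ must not begin with any word of $a^*b$, even if the regular constraints permit it. So a needle can forbid very many beginnings. This happens because $a^j$ is periodic. We will keep the beginning of $w$ until its periodicity breaks, and deviate from $w$ shortly afterwards.
\end{exa}

An \emph{anchor} is a word of length $2C+1$ that has no period $d\le C$.

\begin{lem}\label{lem:anchor}
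A word that contains no anchor has a period of at most $2C$.
\end{lem}

\begin{proof}
Let $u$ be such a word. The case $|u|\le2C$ is trivial. For $|u|\ge2C+1$, we find a period of at most $C$ by induction on $|u|$. If $|u|=2C+1$, this holds by definition. Otherwise, write $u=u'a$, where $u'$ has a period $d\le C$. The suffix of $u$ of length $2C+1$ has a period $d'\le C$. By Fine and Wilf, the last $2C$ letters of $u'$ have period $\gcd(d,d')$. Thus $a=u[|u|-d']=u[|u|-d]$, and $u$ has period $d$.
\end{proof}

\begin{lem}\label{lem:replace}
Let $F$ be a set of at most $n$ words, each of length at least $B$. Let $w$ be a word that is not simple. Then there are words $L,R$ and $P\ne\eps$ such that neither $L$ nor $R$ has period $|P|$, and for all sufficiently large $N$, the word $w_N=LP^NR$ has the following properties.
\begin{enumerate}
\item It is simple, and $\mu(w_N)=\mu(w)$.
\item Every prefix of $w_N$ that is a suffix of a word in $F$ is a prefix of $w$. Every suffix of $w_N$ that is a prefix of a word in $F$ is a suffix of $w$.
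\item Every word of $F$ that is an infix of $w_N$ is an infix of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose the two ends of $w$ that we keep. Let $\alpha$ be the longest prefix and $\omega$ the longest suffix of $w$ without an anchor. By Lemma~\ref{lem:anchor}, each has a period of at most $2C$. Since $w$ is not simple, $|w|\ge|\alpha|+|\omega|+2C+2$. The prefix of $w$ of length $|\alpha|+1$ ends with an anchor $p$, and the suffix of length $|\omega|+1$ begins with an anchor $p'$.

Two occurrences of $p$ in a word are more than $C$ positions apart, since a smaller distance would be a period of $p$. So for each $f\in F$, there is at most one $d\in(0,C]$ with $f\in A^*pA^d$. The range $(0,C]$ splits into $n+1$ intervals of length $D$. Hence there is $t\in\{0,D,\ldots,nD\}$ with
\begin{equation}\label{eq:free}
F\cap A^*pA^d=\emptyset\qquad\text{for all } d\in(t,t+D].
\end{equation}
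Symmetrically, there is $t'\le nD$ with $F\cap A^dp'A^*=\emptyset$ for all $d\in(t',t'+D]$. Write $w=w_1w_2w_3$, where $|w_1|=|\alpha|+1+t$ and $|w_3|=|\omega|+1+t'$. Each of $w_1$ and $w_3$ consists of two pieces with periods of at most $2C$.

Next, we choose the middle. Consider the graph on $M$ with an edge labelled $a$ from $s$ to $s\mu(a)$, for each $s\in M$ and $a\in A$. The word $w_2$ labels a path from $1$ to $\mu(w_2)$, which visits at most $q$ strongly connected components. Suppose that every vertex of these components has at most one outgoing edge within its component. Then each component is a single cycle or has no edges, so $w_2$ consists of at most $q$ pieces with periods of at most $q$, separated by single letters. This would make $w$ simple.

Therefore, some vertex $s$ of these components lies on two cycles whose labels $g_1,g_2$, read from $s$, have length at most $q$ and different first letters. Choose words $e_1,e_2$ of length less than $q$ that lead from $1$ to $s$ and from $s$ to $\mu(w_2)$, respectively.

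Let $r=4nq+1$. The set $\{g_1g_2,g_2g_1\}^r$ consists of $2^r$ words of a common length $\lambda\le2qr\le10nq^2$. At most $2n\lambda<r^2<2^r$ of them are conjugate to a prefix or a suffix of a word in $F$. Let $P$ be one of the others, and put
\[ L=w_1e_1,\qquad R=e_2w_3. \]
Both $L$ and $R$ contain an anchor, so neither has period $|P|\le C$. Moreover, $\mu(e_1P^Ne_2)=\mu(w_2)$, and $w_N$ consists of seven pieces with periods of at most $B$. This gives~(1).

For (2) and (3), let $N$ exceed the length of every word in $F$. We claim that if $f\in F$ and $v$ is a prefix of $LP^N$ with $|v|>|w_1|$, then neither of $f$ and $v$ is a suffix of the other. Suppose otherwise. Then $f$ and $v$ have a common suffix of length $\min(|v|,B)$.
\begin{itemize}
\item If $|v|\le|w_1|+D$, then $v\in A^*pA^d$ for some $d\in(t,t+D]$. Since $|p|+d\le3C+1\le B$, we also have $f\in A^*pA^d$. This contradicts~\eqref{eq:free}.
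\item If $|v|>|w_1|+D$, then the last $|P|$ letters of $v$ lie in $P^N$, because $|e_1|+|P|\le D$. They form a conjugate of $P$ that is a suffix of $f$. This contradicts the choice of $P$.
\end{itemize}
This proves the claim. The mirror image of the claim holds for the suffixes of $P^NR$ that are longer than $w_3$.

A prefix of $w_N$ that is a suffix of some $f\in F$ is shorter than $N$, so it is a prefix of $LP^N$. By the claim, it is a prefix of $w_1$. Together with the symmetric argument, this proves~(2). Likewise, an occurrence of $f\in F$ in $w_N$ lies in $LP^N$ or in $P^NR$. By the claim and its mirror image, it lies in $w_1$ or in $w_3$. This proves~(3).
\end{proof}

\subsection*{Step III: Synchronizing embeddings}
We now show that $w_N$ behaves like a fresh separator letter.

\begin{lem}\label{lem:sync}
Let $w_N=LP^NR$, where $P\ne\eps$ and neither $L$ nor $R$ has period $|P|$. Let $v_0,\ldots,v_r$ be words. For all sufficiently large $N$, the only occurrences of $w_N$ in $v_0w_Nv_1\cdots w_Nv_r$ are the $r$ displayed ones.
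\end{lem}

\begin{proof}
For $r=0$, this is clear. Let $r\ge1$ and $d=|P|$. Inside $w_N$, extend the central power $P^N$ to a maximal interval $J$ with period $d$. By assumption, $J$ contains neither the first nor the last position of $w_N$. So wherever $w_N$ occurs in a longer word, the corresponding copy of $J$ is still a maximal interval with period $d$.

The number of positions of $v_0w_Nv_1\cdots w_Nv_r$ outside the $r$ displayed central powers does not depend on $N$. Hence for large $N$, the central power of any occurrence of $w_N$ shares at least $d$ positions with a displayed one. The union of the two copies of $J$ then has period $d$. By maximality, the copies coincide, and so do the two occurrences.
\end{proof}

\begin{lem}\label{lem:preserve}
Let $\theta\colon Z^*\to A^*$ be a morphism. Let $E$ be a set of at most $n$ pairs $(u,v)\in Z^*\times Z^*$, each with $\theta(u)\ninfix\theta(v)$ and $|\theta(u)|\ge B$. Then there is a morphism $\theta'\colon Z^*\to A^*$ such that $\mu\circ\theta'=\mu\circ\theta$, the word $\theta'(c)$ is simple for all $c\in Z$, and $\theta'(u)\ninfix\theta'(v)$ for all $(u,v)\in E$.
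\end{lem}

\begin{proof}
We change one letter at a time, preserving the hypotheses. Suppose that $w=\theta(c)$ is not simple. Apply Lemma~\ref{lem:replace} with $F=\{\theta(u)\mid(u,v)\in E\}$. Let $\theta_N$ send $c$ to $w_N$ and agree with $\theta$ on the other letters. For large $N$, we have $\mu\circ\theta_N=\mu\circ\theta$ and $|\theta_N(u)|\ge B$ for all $(u,v)\in E$. It remains to show $\theta_N(u)\ninfix\theta_N(v)$.

Fix $(u,v)\in E$ and let $f=\theta(u)$. Splitting $u$ and $v$ at the letter $c$ gives
\begin{align*}
\theta_N(u)&=u_0w_Nu_1\cdots w_Nu_j, & f&=u_0wu_1\cdots wu_j,\\
\theta_N(v)&=v_0w_Nv_1\cdots w_Nv_r, & \theta(v)&=v_0wv_1\cdots wv_r.
\end{align*}
Call the displayed occurrences of $w_N$ \emph{separators}. For large $N$, Lemma~\ref{lem:sync} says that $w_N$ has no other occurrences in $\theta_N(u)$ or $\theta_N(v)$. Suppose that $\theta_N(u)$ occurs in $\theta_N(v)$ at an interval $I$. Then the separators of $\theta_N(u)$ correspond exactly to the separators of $\theta_N(v)$ that are contained in $I$.

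If $I$ is a proper subinterval of a separator, then $j=0$ and $f\infix w_N$. By Lemma~\ref{lem:replace}(3), we obtain $f\infix w\infix\theta(v)$, a contradiction.

Otherwise, a separator that meets $I$ without being contained in it overlaps exactly one end of $I$. An overlap at the right end is a prefix of $w_N$. It is disjoint from the other separators, so it is a suffix of $u_j$ and thus of $f$. By Lemma~\ref{lem:replace}(2), it is a prefix of $w$. In the same way, an overlap at the left end is a suffix of $w$. Now replace every separator of $\theta_N(v)$ by $w$. The overlaps at the two ends of $I$ survive, and the content of $I$ turns into $f$. Again $f\infix\theta(v)$, a contradiction.
\end{proof}

\subsection*{Step IV: Short needles}
A short needle can be treated as a constant, at the price of a larger monoid.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $B(q)=44n(n+1)q^2$ for the number $B$ of Step~II. Define $q_0=q$ and $q_{i+1}=6q_iB(q_i)^4$. Let $\sigma$ be a solution.

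Suppose that the system has index at most $q_i$, and that some exclusion $x\ninfix y$ has a needle value $f=\sigma(x)$ with $|f|<B=B(q_i)$. Replace this exclusion by the regular constraints $x\in\{f\}$ and $y\in A^*\setminus A^*fA^*$. Then $\sigma$ solves the new system, and each solution of the new system solves the old one.

The word $f$ has at most $B^2$ infixes, so the syntactic monoid of $\{f\}$ has at most $2B^2$ elements. For $A^*fA^*$, all words containing $f$ form one syntactic class. If $u$ neither contains $f$ nor is an infix of $f$, then its class is determined by the longest prefix of $u$ that is a suffix of $f$ and the longest suffix of $u$ that is a prefix of $f$. This gives at most $3B^2$ classes in total. So the new system has index at most $q_{i+1}$.

After $i\le n$ such replacements, the system has index at most $q_i$ and all remaining needles have values of length at least $B(q_i)$. Let $\mu$ recognize its regular constraints. Write $\sigma=\theta\circ\tau$ as in Lemma~\ref{lem:skeleton}. Apply Lemma~\ref{lem:preserve}, with $q_i$ in place of $q$, to the pairs $(\tau(x),\tau(y))$ for the remaining exclusions $x\ninfix y$. We obtain a morphism $\theta'$, and we put $\sigma'=\theta'\circ\tau$.

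The assignment $\sigma'$ solves the equations because $\tau$ does. It satisfies the regular constraints because $\mu\circ\sigma'=\mu\circ\sigma$, and it satisfies the exclusions by Lemma~\ref{lem:preserve}. By Lemma~\ref{lem:attractor}, the word $\widehat{\sigma'}$ has an attractor of size at most
\[ \kappa(n,q)=2n+3nB(q_n)^2. \]
Since $q_{i+1}$ is a fixed polynomial in $n$ and $q_i$, we have $\kappa(n,q)\le(2nq)^{2^{O(n)}}$.
\end{proof}

\section{Deciding first-order logic on repetitive words}\label{sec:fo}

In this section, we prove Theorem~\ref{thm:fo}. Fix $k\ge1$ (the case $k=0$ concerns only the empty word). Put $m=\max(|A|,6k)$ and $\Gamma=\{1,\ldots,m\}$, and identify $A$ with a subset of $\Gamma$.

\subsection*{Step V: Blocks and codes}
A \emph{descent} of $u\in\Gamma^*$ is a pair of adjacent positions $i,i+1$ with $u[i]>u[i+1]$. Cutting at all descents gives a factorization $u=b_1\cdots b_r$ into nonempty \emph{blocks}, where $r=0$ if $u=\eps$. The blocks $b_2,\ldots,b_{r-1}$ are \emph{inner}. We write $\ell(u)=b_1$ if $r\ge1$, and $\rho(u)=b_r$ if $r\ge2$. In the remaining cases, these words are empty.

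Every block is \emph{sorted}, meaning that it belongs to $1^*2^*\cdots m^*$. We identify a sorted word with its vector of letter counts in $\N^m$. An inner block is delimited by a descent on both sides, which gives the following synchronization property.
\begin{equation}\label{eq:inner}
\text{In any occurrence of $u$ in $v$, the inner blocks of $u$ are inner blocks of $v$.}
\end{equation}

A \emph{table} is an injective partial map $h$ from $\Gamma$ to the nonempty sorted words. We extend it to a morphism. If all inner blocks of $u$ are in the image of $h$, we put $\core_h(u)=h^{-1}(b_2)\cdots h^{-1}(b_{r-1})$, which is empty if $r\le2$. Then
\[ u=\ell(u)\,h(\core_h(u))\,\rho(u). \]
A \emph{dictionary} is a sequence $H=(h_0,\ldots,h_{T-1})$ of $T\ge1$ tables. For $u\in A^*$, put $u_0=u$ and $u_{t+1}=\core_{h_t}(u_t)$. Let $\Dom{H}$ be the set of those $u\in A^*$ for which all these words are defined and $u_T=\eps$. By \eqref{eq:inner}, the set $\Dom{H}$ is closed under taking infixes. The \emph{code} of $u\in\Dom{H}$ is the sequence of pairs $(\ell(u_t),\rho(u_t))$ for $0\le t<T$. Together with $H$, it determines $u$.

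\begin{exa}
The word $u=21121221$ has the blocks $2,\,112,\,122,\,1$. If $h_0(1)=112$ and $h_0(2)=122$, then $u_1=12$, which is a single block. So $u_2=\eps$ for any table $h_1$, and the code of $u$ is $(2,1),(12,\eps)$.
\end{exa}

\subsection*{Step VI: Dictionaries for repetitive words}
The number of tables is unbounded, but the alphabet $\Gamma$ is fixed. We show that it is large enough.

\begin{lem}\label{lem:dictionary}
If $w\in A^*$ has an attractor of size at most $k$, then $w\in\Dom{H}$ for some dictionary $H$.
\end{lem}

\begin{proof}
We construct the tables in order. Along with $w_t$, we maintain a list of at most $k$ intervals of positions of $w_t$ such that
\begin{enumerate}
\item every nonempty infix of $w_t$ has an occurrence that meets one of the intervals, and
\item the numbers of descents inside the intervals add up to at most $3k$.
\end{enumerate}
For $w_0=w$, take the positions of the attractor as singleton intervals.

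Given such a list for $w_t$, widen each interval by one position on either side, where possible. An interval with $e$ descents now has at most $e+2$, so it meets at most $e+3$ blocks. The inner blocks that it meets form an interval in the sequence of inner blocks of $w_t$. The sizes of these new intervals add up to at most $6k$.

Consider a nonempty sequence of consecutive inner blocks. Let $u$ be their concatenation, and let $a$ and $b$ be the letters just before and after them. By~(1), the word $aub$ has an occurrence that meets an old interval. There, $u$ meets the widened interval, and by \eqref{eq:inner} it consists of the same inner blocks as before. Thus the new intervals satisfy~(1) for the sequence of inner blocks.

In particular, $w_t$ has at most $6k\le m$ distinct inner blocks. Choose an injective naming $\nu$ of them by elements of $\Gamma$. The new intervals contain at most $6k$ pairs of adjacent blocks, counted with multiplicity. Each pair is a descent under at most one of the two namings $\nu$ and $m+1-\nu$. So one of these namings satisfies~(2), and we let $h_t$ be its inverse.

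Since $|w_{t+1}|<|w_t|$ whenever $w_t\ne\eps$, we eventually reach the empty word.
\end{proof}

\subsection*{Step VII: Basic relations}
A \emph{symbolic automaton} is a nondeterministic finite automaton that reads sequences over $\N^d$, for some $d$. Its transitions are guarded by formulas of Presburger arithmetic with $d$ free variables. These automata are effectively closed under the following operations~\cite{DV21}:
\begin{itemize}
\item union and intersection, by the usual constructions;
\item projection, by quantifying existentially in the guards;
\item complement, by the subset construction over the Boolean combinations of the guards.
\end{itemize}
Emptiness is decidable: delete the transitions with unsatisfiable guards and test reachability.

For a dictionary $H$ of length $T$ and words $u,v,\ldots\in\Dom{H}$, let $\langle H,u,v,\ldots\rangle$ be the following sequence of length $T$. Its $t$-th entry lists the vectors $h_t(1),\ldots,h_t(m)$, with the zero vector for undefined values, followed by the $t$-th pairs in the codes of $u,v,\ldots$.

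\begin{lem}\label{lem:regular}
For each regular language $K\subseteq A^*$, one can construct a symbolic automaton that accepts exactly the sequences $\langle H,u\rangle$ with $u\in\Dom{H}\cap K$.
\end{lem}

\begin{proof}
We first treat $K=A^*$. A guard can check that $m$ vectors describe a table, that is, that the nonzero ones are distinct. Suppose the input consists of tables $h_t$ and pairs $(\ell_t,\rho_t)$ of sorted words. Put $u_T=\eps$ and $u_t=\ell_t\,h_t(u_{t+1})\,\rho_t$. The input is of the form $\langle H,u\rangle$ if and only if $u_0\in A^*$ and, for each $t$, the table $h_t$ is defined on all letters of $u_{t+1}=c_1\cdots c_j$ and one of the following holds:
\begin{itemize}
\item $j=0$ and $\rho_t=\eps$;
\item $\ell_t$ and $\rho_t$ are nonempty, and there is a descent between any two consecutive members of the list $\ell_t,h_t(c_1),\ldots,h_t(c_j),\rho_t$.
\end{itemize}
The \emph{profile} of a word consists of its first and last letter, if any, and its set of infixes of length at most $2$. The conditions for $t$, as well as the profile of $u_t$, depend only on the profile of $u_{t+1}$ and on which components of the $t$-th input entry are $0$, $1$, or larger. So an automaton can guess the profiles and verify them.

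Now let $K$ be recognized by a morphism $\mu$ into a finite monoid. Extend $\mu$ to a morphism $\mu_0$ on $\Gamma^*$. Let $\mu_{t+1}(c)=\mu_t(h_t(c))$ for $c\in\Gamma$, or $1$ if $h_t(c)$ is undefined. Then
\[ \mu(u)=\mu_0(\ell_0)\cdots\mu_{T-1}(\ell_{T-1})\cdot\mu_{T-1}(\rho_{T-1})\cdots\mu_0(\rho_0). \]
The automaton stores the values of $\mu_t$ on $\Gamma$ and the two partial products. A sorted word with vector $(e_1,\ldots,e_m)$ has the value $\mu_t(1)^{e_1}\cdots\mu_t(m)^{e_m}$. Powers in a finite monoid are ultimately periodic, so the updates are definable in Presburger arithmetic.
\end{proof}

\begin{lem}\label{lem:concat}
One can construct a symbolic automaton that accepts exactly the sequences $\langle H,x,y,z\rangle$ with $x,y,z\in\Dom{H}$ and $z=xy$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:regular}, we may assume that the input has the form $\langle H,x,y,z\rangle$. The states are the words $\pi$ over $\Gamma\cup\{X,Y\}$ with at most one $X$, at most one $Y$, and at most $7m$ letters from $\Gamma$. We write $\pi[u,v]$ for the result of substituting $u$ for $X$ and $v$ for $Y$. Being in state $\pi$ after $t$ steps will stand for the assertion $z_t=\pi[x_t,y_t]$. The initial state is $XY$ and the final state is $\eps$.

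Suppose that the current input entry consists of a table $h$ and pairs $(\ell_x,\rho_x)$, $(\ell_y,\rho_y)$, $(\ell_z,\rho_z)$. For a state $\pi'$, let $\xi=\ell_xX\rho_x$ if $X$ occurs in $\pi'$, and $\xi=\ell_x\rho_x$ otherwise. Define $\eta$ from $Y$ in the same way. There is a transition from $\pi$ to $\pi'$ if the following two conditions hold.
\begin{enumerate}
\item The table $h$ is defined on all letters from $\Gamma$ in $\pi'$, and $\pi[\xi,\eta]=\ell_z\,h(\pi')\,\rho_z$ as words over $\Gamma\cup\{X,Y\}$. Here $h$ fixes $X$ and $Y$.
\item If $X$ does not occur in $\pi$, then $\ell_x=\rho_x=\eps$. The same holds for $Y$.
\end{enumerate}
For fixed $\pi$ and $\pi'$, both sides of the identity in (1) are fixed products of powers of symbols, whose exponents are $1$ or components of the input. Such an identity is definable in Presburger arithmetic: distinguish cases according to which exponents vanish, merge adjacent powers of the same symbol, and compare exponents.

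Let $\pi_0,\ldots,\pi_T$ be an accepting run. If $X$ is absent from $\pi_t$, then by (1) it is absent from all later states, so $x_t=\eps$ by~(2). The same holds for $Y$. We show $z_t=\pi_t[x_t,y_t]$ by downward induction on $t$. For $t=T$, both sides are empty. For $t<T$, substitute $h_t(x_{t+1})$ for $X$ and $h_t(y_{t+1})$ for $Y$ in~(1). The left side becomes $\pi_t[x_t,y_t]$. By induction, the right side becomes $\ell_z\,h_t(z_{t+1})\,\rho_z=z_t$. For $t=0$, we obtain $z=xy$.

Conversely, let $z=xy$. We construct a run with $z_t=\pi_t[x_t,y_t]$ in which, for $t\ge1$, the symbol $X$ occurs in $\pi_t$ exactly if $x_t\ne\eps$, and likewise for $Y$. By \eqref{eq:inner}, the inner blocks of the displayed occurrences of $x_t$ and $y_t$ are inner blocks of $z_t$. In the list of inner blocks of $z_t$, replace the stretch of inner blocks of $x_t$ by $X$, if this stretch is nonempty. Do the same for $y_t$ and $Y$, and replace every other block by its name under $h_t$. Call the result $\pi_{t+1}$. It has the required properties, and conditions (1) and (2) hold. Moreover, $z_T=\eps$ implies $\pi_T=\eps$.

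It remains to bound the number $e_t$ of letters from $\Gamma$ in $\pi_t$. These letters form at most three segments. A strictly decreasing word over $\Gamma$ has at most $m$ letters, so among any $m$ consecutive pairs of adjacent positions, one is not a descent. Hence a segment with $e\ge1$ letters meets at most
\[ e-\lfloor(e-1)/m\rfloor\le(1-1/m)e+1 \]
blocks of $z_t$. Each letter from $\Gamma$ in $\pi_{t+1}$ names a block that meets a segment or contains one of the nonempty words among $\ell(x_t),\rho(x_t),\ell(y_t),\rho(y_t)$. Thus $e_{t+1}\le(1-1/m)e_t+7$. Since $e_0=0$, we have $e_t\le7m$ for all $t$.
\end{proof}

\subsection*{Step VIII: Arbitrary formulas}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
We regard $\Dom{H}$ as a structure with the relation $x=yz$ and the regular predicates. Since it is closed under infixes, the formula
\begin{equation}\label{eq:infix}
\exists p,s,u\colon~ u=px~\wedge~y=us
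\end{equation}
defines $x\infix y$ in $\Dom{H}$. By restricting quantifiers to infixes of $w$, we can therefore translate any sentence about $\Inf{w}$ into a formula about $\Dom{H}$ with the free variable $w$.

Having an attractor of size at most $k$ is such a sentence. It says that $w=\eps$, or that there are prefixes $p_1,\ldots,p_k$ of $w$ with the following property: every nonempty infix can be written as $u'u''$ such that, for some $i$, the word $u'$ is a nonempty suffix of $p_i$ and $p_iu''$ is a prefix of $w$. Let $\psi(w)$ be the translation of the conjunction of this sentence and $\varphi$. By Lemma~\ref{lem:dictionary}, the answer to our problem is positive if and only if $\Dom{H}\models\exists w\,\psi(w)$ for some dictionary $H$.

For every formula $\chi(x_1,\ldots,x_j)$, we can construct a symbolic automaton that accepts exactly the sequences $\langle H,u^{(1)},\ldots,u^{(j)}\rangle$ with $\Dom{H}\models\chi(u^{(1)},\ldots,u^{(j)})$. Atoms are covered by Lemmas~\ref{lem:regular} and~\ref{lem:concat}, and equality of words is equality of codes. Connectives and quantifiers are covered by the closure properties. After each step, we use Lemma~\ref{lem:regular} to restrict the input to valid dictionaries and codes. All codes have the same length as $H$, so no padding is needed. Finally, we test the automaton for $\exists w\,\psi(w)$ for emptiness.

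The automata for atoms have elementary size, including their guards. The quantifier-free part of a prenex formula and each of its quantifier blocks cost a bounded number of exponentials. Our translation adds a bounded number of alternations, and Presburger arithmetic is decidable in elementary time~\cite{Oppen78}. This gives the bound on the running time.
\end{proof}

\section{Further consequences}\label{sec:consequences}

We now combine the two parts and prove the corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Push all negations to the atoms. Replace $s\ne t$ by $s\ninfix t\vee t\ninfix s$, replace $t\notin K$ by $t\in A^*\setminus K$, and replace each positive atom $s\infix t$ by $t=psp'$ with fresh existential variables $p,p'$. Name letters and the empty word by variables with singleton regular constraints, and name all other terms using equations $x=yz$. An equality $x=y$ becomes $x=ye$ with $e\in\{\eps\}$. After passing to disjunctive normal form, it suffices to decide satisfiability of a system $S$.

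Compute bounds $n$ and $q$ on the size and the index of $S$. Let $\varphi$ be the sentence stating that $S$ has a solution, with each exclusion written as the negation of \eqref{eq:infix}. Then $\Inf{w}\models\varphi$ if and only if $S$ has a solution whose values are infixes of $w$. By Theorem~\ref{thm:small}, the system is satisfiable if and only if this holds for some $w$ with an attractor of size at most $\kappa(n,q)$. Theorem~\ref{thm:fo} decides this. The running time is elementary, because $\kappa$ is elementary and $\varphi$ has only one quantifier alternation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:operations}]
It suffices to define existentially each new predicate, its complement, and the graph of $\replace$. For the three orderings, this is standard: two words are either comparable in the prefix ordering or have the forms $uav$ and $ubv'$ with letters $a\ne b$, and symmetrically for suffixes. Primitivity is defined by \eqref{eq:primitive}. A word $x$ is not primitive if and only if $x=\eps$ or $x=uv=vu$ for nonempty $u,v$. The formula
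\[ \first(p,x)~=~(x=\eps\wedge p=\eps)~\vee~\exists x'\bigvee_{a\in A}\bigl(x=x'a~\wedge~x\ninfix px'\bigr) \]
says that the leftmost occurrence of $x$ in $px$ is the displayed one. Hence $u=\replace(y,x,z)$ is equivalent to
\[ (x\ninfix y\wedge u=y)~\vee~\exists p,s\colon~ y=pxs~\wedge~\first(p,x)~\wedge~u=pzs. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The negation of such an atom is existential, so we only need to define the atom itself. We may assume $r\ge1$. The equation $s=t_0p_1t_1\cdots p_rt_r$ is solvable in $p_1,\ldots,p_r$ if and only if $s=t_0ut_r$ for a word $u$ that contains $t_1,\ldots,t_{r-1}$ disjointly and in this order.

There is no factorization $s=t_0ut_r$ precisely if $t_0$ is not a prefix of $s$, or if $s=t_0s'$ and $t_r$ is not a suffix of $s'$. If the factorization exists, it is unique, and we can search for $t_1,\ldots,t_{r-1}$ in $u$ greedily from the left. This search fails if and only if there are $j\in\{1,\ldots,r-1\}$ and words $v_1,\ldots,v_{j-1},u'$ with
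\[ u=v_1t_1\cdots v_{j-1}t_{j-1}u'~\wedge~\bigwedge_{i<j}\first(v_i,t_i)~\wedge~t_j\ninfix u'. \]
All these conditions are existential.
\end{proof}

\section{Conclusion}

We have shown that word equations with regular constraints remain decidable when unknown words may be forbidden as infixes of other unknown words. The two halves of the proof are independent. Theorem~\ref{thm:fo} applies to arbitrary first-order conditions on infixes. So any further class of such conditions is decidable as soon as its satisfiable instances have solutions with computably bounded attractors.

We do not determine the exact complexity. The problem is $\mathsf{PSPACE}$-hard, because it contains intersection non-emptiness for finite automata~\cite{Kozen77}, and our upper bound is only elementary. We also leave open whether reversal can be added, which would be a step towards the corresponding theorem for reduced words in free groups. Our parsing does not commute with reversal, since reversal turns descents into ascents.

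\end{document}
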